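\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }
{\hfill $\blacksquare$ \end{trivlist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\End{\mathop{\rm End}\nolimits}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf A short proof of Witt's theorem on generalised $G_2$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Witt showed that a generalised $G_2$--structure is integrable
exactly when its two spinors solve the Killing and dilatino equations of type
II supergravity. We deduce this from the identity
$(x+y)^3=3(x+y)(x^2+y^2)-2(x^3+y^3)$, read in anticommuting variables. It
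splits the defect of integrability into sixteen orthogonal terms, whose
vanishing is the system of spinor equations. A single computation thus gives
both implications, for strong integrability and for weak integrability of
either parity. It also covers generalised $Spin(7)$--structures.
\end{abstract}

\section{Introduction}

A unit spinor on a Riemannian spin 7--manifold is parallel precisely when the
associated 3--form is closed and co--closed~\cite{fegr82}. Witt~\cite{wi04}
found the counterpart of this fact in Hitchin's generalised
geometry~\cite{hi03}. Here two unit spinors $\Psi_\pm$, a 2--form $b$ and a
function $\phi$ are assembled into a form of mixed degree
$$
F=e^{-\phi}e^{b/2}\wedge[\Psi_+\otimes\Psi_-]=\rho+\hat\rho,
$$
where $\rho$ and $\hat\rho$ have opposite parity. Let $H$ be a closed 3--form,
$d_H=d+H\wedge$ and $T=db/2+H$. The main result of that paper, Theorem~4.3,
says that $d_H\rho=d_H\hat\rho=0$ is equivalent to
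$$
\nabla_X\Psi_\pm\pm\tfrac14(X\llcorner T)\cdot\Psi_\pm=0,\qquad
(d\phi\pm\tfrac12T)\cdot\Psi_\pm=0.
$$
It gives a similar description of the equation $d_H\rho=\lambda\hat\rho$. The
purpose of this note is a direct proof of the whole statement.

We start with some linear algebra. Twice the exterior product with a 1--form
is a sum $x+y$, where $x$ acts on the first spinor and $y$ on the second. The
exterior product with $T$ is therefore a cube, which we arrange according to
the pattern
\begin{equation}\label{pattern}
(x+y)^3=3(x+y)(x^2+y^2)-2(x^3+y^3).
\end{equation}
The first term on the right shares the factor $x+y$ with the exterior
derivative, and the two combine into the Killing equations. The pure cubes
combine with $d\phi$ into the dilatino equations. We apply this to the whole
form $F$, without separating $\rho$ from $\hat\rho$. Then $x$ and $y$ send
$[\Psi_+\otimes\Psi_-]$ into different simple factors of the Clifford algebra,
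and within each factor we find eight mutually orthogonal tensors. No
cancellation is possible, and the theorem follows.

The proof in~\cite{wi04} (see also~\cite{wi04t}, and~\cite{wi06} for
$SU(m)$--structures) first applies a generalised Hodge operator to obtain an
adjoint equation. It then passes to two twisted Dirac operators, determines
their behaviour under a $B$--field, and expands both $T\wedge$ and
$T\llcorner$ on bispinors. The spinor equations are extracted by contractions,
and the converse takes a second computation. For the analogous theorems in
supergravity, one expands $H\wedge$ in left and right gamma matrices to obtain
the equations on forms; see~\cite[App.~A]{gmpt07} and~\cite[App.~B]{to11}. The
other implication is proved in~\cite[App.~A.4]{gmpt07} by comparing
coefficients in a basis of spinors. The argument below needs no adjoint
equation, twisted Dirac operator, formula for $T\llcorner$ or comparison of
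coefficients, and it has no separate converse.

Several of its ingredients come from these sources. The splitting into $x$ and
$y$ is classical, Lemma~\ref{cubic} is a regrouping of the expansion of
$T\wedge$ in~\cite{wi04} and~\cite{to11}, and the constant length of the
spinors is already exploited by Witt. Closely related operator formulae are
due to Ferreira~\cite{fe10}, who writes $d_H+d_H^*$ as a Dirac operator of the
type considered by Bismut~\cite{bi89}, and to Coimbra, Strickland--Constable
and Waldram~\cite{csw11}, who use torsion--free generalised connections. The
idea of retaining non--zero supersymmetry variations in equations for
bispinors occurs in~\cite{lmmt08}. Our contribution is to combine the
grouping~(\ref{pattern}) with an orthogonal decomposition, so that the
equivalence can be read off from one identity. We assume only the textbook
facts on spinors which are stated below, and no result of the papers just
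mentioned.

As a by--product, the defect of integrability has a pointwise norm given by an
explicit sum of squares. The last section treats dimension 8, where chirality
takes over the r\^ole of the two simple factors.

\section{The linear algebra of forms and spinors}

\subsection{Two Clifford actions}

We recall the following from~\cite[Ch.~I]{lami89}. Let $e_1,\ldots,e_7$ be an
oriented orthonormal basis of a Euclidean space. We identify vectors with
1--forms, and the exterior algebra $\Lambda^*$ with the Clifford algebra in
which $X\cdot X=-|X|^2$. Write $\alpha^\sim=\alpha^{ev}-\alpha^{od}$ for the
parity automorphism. Clifford multiplication from the left and from the right
gives the operators
$$
x_i\alpha=e_i\cdot\alpha=e_i\wedge\alpha-e_i\llcorner\alpha,\qquad
y_i\alpha=\alpha^\sim\cdot e_i=e_i\wedge\alpha+e_i\llcorner\alpha .
$$
Any two of them with different indices anticommute, all of them anticommute
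with $\sim$, and
\begin{equation}\label{wedge}
2\,e_i\wedge{}=x_i+y_i.
\end{equation}

Let $\Delta=\R^8$ be the irreducible Clifford module on which the volume form
$vol$ acts as the identity. It has an inner product $q$ for which vectors, and
hence 2--forms, are skew--symmetric. In particular, the spinors
$e_i\cdot\Psi$ are orthonormal if $|\Psi|=1$. We regard
$\Psi\otimes\Phi\in\Delta\otimes\Delta$ as the endomorphism
$q(\Phi,\,\cdot\,)\Psi$. The map
\begin{equation}\label{iso}
\Lambda^*\to\End(\Delta)\oplus\End(\Delta),\qquad
\alpha\mapsto(\alpha\,\cdot\,,\ \alpha^\sim\cdot\,)
\end{equation}
is an isomorphism of algebras. As in~\cite{wi04}, we denote by $[A]$ the form
corresponding to $(A,0)$. Then $[B]^\sim$ corresponds to $(0,B)$, so that
\begin{equation}\label{split}
[A]+[B]^\sim=0\quad\Longleftrightarrow\quad A=B=0.
\end{equation}

For a $p$--form $\alpha$, let $\alpha(x)$ be the operator obtained by
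replacing each basis element $e_{i_1}\wedge\ldots\wedge e_{i_p}$ with
$x_{i_1}\cdots x_{i_p}$. We define $\alpha(y)$ in the same way.

\begin{lem}\label{rules}
For a $p$--form $\alpha$ we have
$\alpha(x)[\Psi\otimes\Phi]=[\alpha\cdot\Psi\otimes\Phi]$ and
$$
\alpha(y)[\Psi\otimes\Phi]=\left\{\begin{array}{ll}
\phantom{-}[\Psi\otimes\alpha\cdot\Phi]^\sim,&p=1,\\
-[\Psi\otimes\alpha\cdot\Phi],&p=2,\\
-[\Psi\otimes\alpha\cdot\Phi]^\sim,&p=3.
\end{array}\right.
$$
\end{lem}

\begin{prf}
The map $[\,\cdot\,]$ commutes with Clifford multiplication from either side,
which gives the first formula. Since $e_i$ is odd and skew--symmetric, it also
gives
$y_i[\Psi\otimes\Phi]=-([\Psi\otimes\Phi]\cdot e_i)^\sim
=[\Psi\otimes e_i\cdot\Phi]^\sim$.
As $y_i$ anticommutes with $\sim$, we get
$y_iy_j[\Psi\otimes\Phi]=-[\Psi\otimes e_i\cdot e_j\cdot\Phi]$. Applying one
more $y_k$ yields the case $p=3$.
\end{prf}

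\subsection{The cubic identity}

The precise meaning of~(\ref{pattern}) is as follows.

\begin{lem}\label{cubic}
If $T$ is a 3--form and $T_i=e_i\llcorner T$, then
$$
8\,T\wedge{}=\sum_i(x_i+y_i)\big(T_i(x)+T_i(y)\big)-2\big(T(x)+T(y)\big).
$$
\end{lem}

\begin{prf}
By linearity and relabelling we may take $T=e_1\wedge e_2\wedge e_3$. The left
hand side is then $(x_1+y_1)(x_2+y_2)(x_3+y_3)$. The sum on the right consists
of $(x_1+y_1)(x_2x_3+y_2y_3)$ and its two cyclic permutations. Permuting three
anticommuting factors cyclically costs no sign. Hence this sum contains each
of the six mixed monomials once, and each of $x_1x_2x_3$ and $y_1y_2y_3$ three
times.
\end{prf}

\section{Integrable generalised $G_2$--structures}

\subsection{Structure forms}

Let $(M^7,g)$ be an oriented Riemannian spin manifold with spinor bundle
$\Delta$ and local orthonormal frame $e_i$. We write $\nabla$ for the
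Levi--Civita connection on forms and on spinors. Then
$d=\sum e_i\wedge\nabla_{e_i}$, and both $q$ and Clifford multiplication are
parallel~\cite[Ch.~II]{lami89}. Consequently, $[\,\cdot\,]$ commutes with
$\nabla$.

\begin{definition}
A {\em generalised $G_2$--structure} on $(M,g)$ is given by a 2--form $b$, a
function $\phi$ and two unit spinors $\Psi_\pm$. Put
$$
F=e^{-\phi}e^{b/2}\wedge[\Psi_+\otimes\Psi_-].
$$
The {\em structure form} $\rho$ and its {\em companion} $\hat\rho$ are
$(F^{ev},F^{od})$ for an {\em even} structure and $(F^{od},F^{ev})$ for an
{\em odd} one. Given a closed 3--form $H$, the structure is called

{\rm (i)} {\em strongly integrable} if $d_H\rho=0$ and $d_H\hat\rho=0$;

{\rm (ii)} {\em weakly integrable with Killing number} $\lambda$, a non--zero
constant, if $d_H\rho=\lambda\hat\rho$.
\end{definition}

\begin{rmk}
These are the data in terms of which Witt states his theorem (a different
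normalisation of $[\,\cdot\,]$ only adds a constant to $\phi$). Although the
proof does not use it, we recall why they describe any reduction of
$TM\oplus T^*M$ to $G_2\times G_2$.

Such a reduction gives two orthogonal definite subbundles $V_\pm$, each with a
$G_2$--structure. Being definite, they are graphs over $TM$. Being orthogonal,
they are the graphs of $\mp g-b/2$ for one metric $g$ and one 2--form $b$.
Their action on forms is thus spanned by the operators $e^{b/2}x_ie^{-b/2}$
and $e^{b/2}y_ie^{-b/2}$ respectively. Identify $\Delta\otimes\Delta$ with
$\Lambda^{ev,od}$ by $A\mapsto e^{b/2}\wedge[A]^{ev,od}$. By
Lemma~\ref{rules} with $p=2$, the algebras $\mathfrak{so}(V_\pm)$ act by the
spin representation on one factor each. As $G_2$ fixes exactly one line in
$\Delta$, a nowhere vanishing invariant form $\rho$ has the above shape. For
the spin structure induced by $V_+$, the spinor $\Psi_+$ is global, and then
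$\rho$ determines $\Psi_-$ and $\phi$.

Finally, the companion in~\cite{wi04} is
$\Box_{g,b}\rho=e^{b/2}\wedge\star\sigma(e^{-b/2}\wedge\rho)$, where $\sigma$
sends each basis monomial $e_I$ to its Clifford inverse. From
$e_I\cdot\star e_I=vol$ we get $\star\sigma(\alpha)=\alpha\cdot vol$. So
$\Box_{g,b}$ fixes $F$ and reverses parity, whence $\Box_{g,b}\rho=\hat\rho$.
\end{rmk}

\subsection{The Killing and dilatino equations}

Put $T=db/2+H$. For two real numbers $\lambda_\pm$ we introduce the spinors
$$
K_i^\pm=\nabla_{e_i}\Psi_\pm\pm\tfrac14T_i\cdot\Psi_\pm,\qquad
L^\pm=(d\phi\pm\tfrac12T+\lambda_\pm)\cdot\Psi_\pm.
$$

\begin{prp}\label{identity}
Every generalised $G_2$--structure satisfies
$$
2\,d_HF-\lambda_+F-\lambda_-F^\sim
=e^{-\phi}e^{b/2}\wedge\big([A_+]+[A_-]^\sim\big),
$$
where
\begin{align*}
A_+&=\Big(\sum_ie_i\cdot K_i^+-L^+\Big)\otimes\Psi_-
      +\sum_ie_i\cdot\Psi_+\otimes K_i^-,\\
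A_-&=\Psi_+\otimes\Big(\sum_ie_i\cdot K_i^--L^-\Big)
      +\sum_iK_i^+\otimes e_i\cdot\Psi_-.
\end{align*}
\end{prp}

\begin{prf}
Moving the even form $e^{-\phi}e^{b/2}$ to the left turns $d_H$ into
$d+(T-d\phi)\wedge$. By~(\ref{wedge}) and Lemma~\ref{cubic}, twice this
operator equals
$$
\sum_i(x_i+y_i)\Big(\nabla_{e_i}+\tfrac14T_i(x)+\tfrac14T_i(y)\Big)
-(d\phi+\tfrac12T)(x)-(d\phi+\tfrac12T)(y).
$$
We apply it to $P=[\Psi_+\otimes\Psi_-]$ and subtract
$\lambda_+P+\lambda_-P^\sim$. By Lemma~\ref{rules}, the result is
$$
\sum_i(x_i+y_i)\,[K_i^+\otimes\Psi_-+\Psi_+\otimes K_i^-]
-[L^+\otimes\Psi_-]-[\Psi_+\otimes L^-]^\sim.
$$
By the same lemma, the terms with $x_i$ and $L^+$ add up to $[A_+]$, and those
with $y_i$ and $L^-$ add up to $[A_-]^\sim$.
\end{prf}

Witt's theorem can now be read off. (In the Killing equation
of~\cite[Theorem~4.3]{wi04}, the last spinor is misprinted as $\Psi_+$.)

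\begin{thm}\label{main}
Let $H$ be a closed 3--form and $T=db/2+H$. A generalised $G_2$--structure is
weakly integrable with Killing number $\lambda\neq0$ if and only if
$$
\nabla_X\Psi_\pm\pm\tfrac14(X\llcorner T)\cdot\Psi_\pm=0
$$
for all vectors $X$, and
$$
\begin{array}{ll}
(d\phi\pm\frac12T\pm\lambda)\cdot\Psi_\pm=0&\mbox{if the structure is even,}\\[3pt]
(d\phi\pm\frac12T+\lambda)\cdot\Psi_\pm=0&\mbox{if the structure is odd.}
\end{array}
$$
The same equations with $\lambda=0$ characterise strong integrability.
\end{thm}

\begin{prf}
If $d_H\rho=\lambda\hat\rho$ with $\lambda\neq0$, then $d_H\hat\rho=0$ because
$d_H^2=0$. Separating parities, we see that integrability amounts in every
case to the single equation $d_HF=\lambda\hat\rho$.

Take $\lambda_\pm=\pm\lambda$ for an even structure and $\lambda_\pm=\lambda$
for an odd one. The spinor equations then read $K_i^\pm=L^\pm=0$, and we have
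$\lambda_+F+\lambda_-F^\sim=2\lambda\hat\rho$. By Proposition~\ref{identity}
and~(\ref{split}), integrability is equivalent to $A_+=A_-=0$.

Now $K_i^\pm$ is orthogonal to $\Psi_\pm$, since $\Psi_\pm$ has constant
length and $T_i$ is skew--symmetric. Moreover, for either sign the spinors
$e_i\cdot\Psi_\pm$ are orthonormal. Hence the eight tensor products which make
up $A_+$ are mutually orthogonal, and likewise for $A_-$. It follows that
\begin{equation}\label{pythagoras}
|A_\pm|^2=\Big|\sum_ie_i\cdot K_i^\pm-L^\pm\Big|^2+\sum_i|K_i^\mp|^2.
\end{equation}
Thus $A_+=A_-=0$ if and only if all $K_i^\pm$ and $L^\pm$ vanish.
\end{prf}

\begin{rmk}
The hypotheses $dH=0$ and $d\lambda=0$ enter only in the first sentence of the
proof. For an arbitrary 3--form $H$ and an arbitrary function $\lambda$, the
spinor equations are therefore equivalent to the pair
$d_H\rho=\lambda\hat\rho$, $d_H\hat\rho=0$. We may also replace $d_H$ by
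$d_H-\theta\wedge$ for any 1--form $\theta$, in which case $d\phi$ becomes
$d\phi+\theta$.
\end{rmk}

The proof also measures how far a structure is from being integrable.

\begin{cor}
With $\lambda_\pm$ as in the preceding proof, every generalised
$G_2$--structure satisfies the pointwise identity
$$
64\,e^{2\phi}\big|e^{-b/2}\wedge(d_HF-\lambda\hat\rho)\big|^2
=\sum_\pm\bigg(\sum_i|K_i^\pm|^2
+\Big|\sum_ie_i\cdot K_i^\pm-L^\pm\Big|^2\bigg).
$$
\end{cor}

\begin{prf}
Under~(\ref{iso}), a basis monomial $e_I\neq1$ becomes an orthogonal
$16\times16$ matrix of trace zero. Indeed, in odd degree the two blocks are
opposite, and in even degree $e_I$ anticommutes with any of its factors. Hence
$16\,|[A]+[B]^\sim|^2=|A|^2+|B|^2$. Now combine Proposition~\ref{identity}
with~(\ref{pythagoras}).
\end{prf}

\section{Generalised $Spin(7)$--structures}

In dimension 8 the Clifford algebra is $\End(\Delta)$ with $\Delta=\R^{16}$,
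and vectors are again skew--symmetric. We let $[A]$ be the form which acts as
$A$. The volume form is parallel, commutes with even forms and anticommutes
with odd ones. Its eigenvectors, with eigenvalues $\pm1$, are the chiral
spinors~\cite[Ch.~I]{lami89}. A {\em generalised $Spin(7)$--structure} has the
structure form
$$
\rho=e^{-\phi}e^{b/2}\wedge[\Psi_+\otimes\Psi_-],
$$
where $\Psi_\pm$ are chiral unit spinors of equal or opposite chirality. The
following result is stated in~\cite[Section~5]{wi04} and proved
in~\cite{wi04t}.

\begin{thm}
Let $H$ be a 3--form and $T=db/2+H$. For a generalised $Spin(7)$--structure,
$d_H\rho=0$ is equivalent to
$$
\nabla_X\Psi_\pm\pm\tfrac14(X\llcorner T)\cdot\Psi_\pm=0\ \mbox{ for all }X,
\qquad(d\phi\pm\tfrac12T)\cdot\Psi_\pm=0.
$$
\end{thm}

\begin{prf}
The proofs of the two lemmas, of Proposition~\ref{identity} and
of~(\ref{pythagoras}) apply unchanged, with $F=\rho$ and $\lambda_\pm=0$. Only
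(\ref{split}) needs a substitute. If $vol\cdot\Psi_+=c\,\Psi_+$, then the
first tensor factors in $A_+$ have chirality $-c$, and those in $A_-$ have
chirality $c$. As $vol$ is even, we obtain
$$
vol\cdot[A_+]=-c\,[A_+],\qquad vol\cdot[A_-]^\sim=c\,[A_-]^\sim.
$$
So $[A_+]+[A_-]^\sim$ vanishes exactly when $A_+=A_-=0$, and we conclude
by~(\ref{pythagoras}).
\end{prf}

\end{document}
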